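\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Multiplier Hopf algebras with a compact open subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antipode of a multiplier Hopf algebra $A$ takes values in the multiplier
algebra, and Van Daele has asked for examples in which it does not take values
in $A$. It is shown that, over any field, no such example contains a group-like
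idempotent. The legs of a group-like idempotent are proved to be direct sums of
separable algebras, without any assumption of regularity or of integrals. It
follows that all four fusion morphisms exist, and that bijectivity of the
antipode can be tested on the subgroup.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{multiplier Hopf algebra} \cite{VD94} is an algebra $A$, not necessarily
unital, whose comultiplication $\Delta$ takes values in the multiplier algebra
$M(A\ot A)$. Its axioms involve two fusion morphisms
$$
t_1(a\ot b)=\Delta(a)(1\ot b),\qquad t_2(a\ot b)=(a\ot 1)\Delta(b),
$$
which are required to be bijections of $A\ot A$. B\"ohm and Lack \cite{BL}
made such morphisms the basis of a theory of multiplier bimonoids. Their
categories of modules and comodules over a \emph{regular} multiplier bimonoid
use two further ones,
$$
t_3(a\ot b)=(1\ot b)\Delta(a),\qquad t_4(a\ot b)=\Delta(b)(a\ot 1).
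$$
Nothing in Van Daele's axioms says that $t_3$ and $t_4$ land in $A\ot A$.
Likewise, the antipode is obtained only as a map $S:A\to M(A)$.

These difficulties are usually avoided by assuming that the multiplier Hopf
algebra is \emph{regular}; that is, that $S$ is a bijection of $A$. But this
fails for some ordinary Hopf algebras \cite{Tak}, and for them none of the
difficulties arises. So one would like to know whether the inclusion
$S(A)\subseteq A$ can really fail. Van Daele poses this problem at the end of
\cite{VD24}, together with the broader one of finding non-trivial non-regular
multiplier Hopf algebras.

The main aim of this paper is to answer the question for multiplier Hopf
algebras with a compact open subgroup. Algebraically, such a subgroup is a
\emph{group-like idempotent}: an element $e$ with
$$
\eps(e)=1,\qquad t_1(e\ot e)=e\ot e=t_2(e\ot e).
$$
Hopf algebras, discrete quantum groups, and the function algebras and Hecke
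algebras of totally disconnected groups all contain one. We work over an
arbitrary field. We assume no integral, no involution and no finiteness
condition, and $e$ need not be central. In Theorems \ref{thm:legs},
\ref{thm:main} and \ref{thm:regular} we show that the existence of $e$ has the
following consequences.
\begin{itemize}
\item The antipode maps $A$ into $A$, and $t_3$ and $t_4$ map $A\ot A$ into
itself.
\item The legs of $\Delta(e)$, which play the role of the functions on the two
coset spaces, are direct sums of finite-dimensional separable algebras. The
antipode interchanges them and fixes $e$. They provide $A$ with idempotent local
units, and they carry invariant functionals.
\item The antipode is bijective if and only if it is injective on $eA$ and its
image contains $eA$.
\end{itemize}

We do not settle Van Daele's problem for multiplier Hopf algebras without a
group-like idempotent. What we prove for all multiplier Hopf algebras is a
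dichotomy, Theorem \ref{thm:dichotomy}. Either $S(A)\subseteq A$, and then both
$t_3$ and $t_4$ preserve $A\ot A$; or $S(A)\cap A=0$, and then neither does.

The closest earlier work is that of Landstad and Van Daele \cite{LVD}. They
introduced group-like projections and studied their legs in multiplier Hopf
$*$-algebras with positive integrals. There regularity is automatic, and the
equality $S(e)=e$ is deduced from the faithfulness of the integral. Group-like
projections in Hopf algebras, and the associated coideal subalgebras, are
treated in \cite{CKS}. Skryabin \cite{Sk07} showed that finite-dimensional
coideal subalgebras of weakly finite Hopf algebras are Frobenius; without weak
finiteness even flatness over finite-dimensional Hopf subalgebras can fail
\cite{Sk25}. For a discrete quantum group with normalized cointegral $e$, the
element $\Delta(e)$ is analyzed as a separability idempotent in \cite{VD13}, and
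the relevance of such idempotents to the antipode problem is pointed out in
\cite{VD24}.

In Section \ref{sec:legs} we collect the properties of legs which hold without
regularity, and prove the dichotomy. In Section \ref{sec:idempotents} we study
the left leg $N$ of a group-like idempotent. The right leg acts on $N$ through
the antipode. Averaging as in Maschke's theorem shows that every quotient of $N$
by a left ideal splits for this action, while the duality between the two legs
bounds the dimension of spaces of equivariant maps into $N$. Together, these
facts leave no room for a radical. The consequences for the antipode are drawn
in Section \ref{sec:antipode}.

\subsection*{Notation}
All vector spaces and tensor products are over a field $k$. Algebras are
associative but need not be unital. We write $m$ for the multiplication, $1$ for
the unit of a multiplier algebra, and $\sigma$ for the flip. Products of
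subspaces denote linear spans, and superscripts indicate the tensor factors on
which a map acts. A \emph{left local unit} for a finite-dimensional subspace $F$
is an element $u$ such that $ux=x$ for all $x\in F$; right local units are
defined similarly.

\section{Multiplier Hopf algebras and their legs}\label{sec:legs}

In this section $A$ is an arbitrary multiplier Hopf algebra. Since the issue is
precisely which sums are finite, we avoid Sweedler's notation and compute with
$t_1$ and $t_2$.

\subsection{Definition and properties}

\begin{definition}
A \emph{multiplier Hopf algebra} is a non-zero algebra $A$ with non-degenerate
multiplication, together with a multiplicative linear map
$\Delta:A\to M(A\ot A)$, such that $t_1$ and $t_2$ are bijections of $A\ot A$
and
\begin{equation}\label{eq:coass}
(t_2\ot\id)(\id\ot t_1)=(\id\ot t_1)(t_2\ot\id).
\end{equation}
\end{definition}

Equivalently, $A$ is a non-degenerate multiplier bimonoid in vector spaces whose
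two fusion morphisms are invertible \cite{BL2}. We use the following standard
facts \cite{VD94,BL2,VDW}, none of which needs regularity. The map $t_1$ obeys
the fusion equation
\begin{equation}\label{eq:fusion}
t_1^{12}\,t_1^{13}\,t_1^{23}=t_1^{23}\,t_1^{12}.
\end{equation}
There are a homomorphism $\eps:A\to k$ and an anti-homomorphism $S:A\to M(A)$
such that, for all $a,b,c\in A$,
\begin{gather}
(\eps\ot\id)t_1=m=(\id\ot\eps)t_2, \label{eq:counit}\\
m(S\ot\id)t_1(a\ot b)=\eps(a)b,\qquad
m(\id\ot S)t_2(a\ot b)=\eps(b)a, \label{eq:antipode}\\
(c\ot 1)\,t_1^{-1}(a\ot b)=\big((\id\ot S)t_2(c\ot a)\big)(1\ot b).
\label{eq:inverse}
\end{gather}
By \eqref{eq:antipode}, $S(A)A=A=AS(A)$. Both $S$ and $\Delta$ extend to $M(A)$,
as an anti-homomorphism and a homomorphism respectively, and $S$ reverses the
comultiplication:
\begin{equation}\label{eq:anticomult}
\Delta(S(b))(1\ot S(c))=\sigma(S\ot S)t_2(c\ot b).
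\end{equation}
Reversing both the multiplication and the comultiplication gives a multiplier
Hopf algebra with the same counit and antipode, in which $t_1$ and $t_2$ exchange
their roles. We refer to this as \emph{symmetry}.

\begin{definition}
For $a,b,c\in A$ and linear functionals $\omega,\lambda$ on $A$, put
$$
\ell_a(\omega,b)=(\id\ot\omega)t_1(a\ot b),\qquad
\rho_a(\lambda,c)=(\lambda\ot\id)t_2(c\ot a).
$$
The \emph{left leg} $L(a)$ is the span of the elements $\ell_a(\omega,b)$, and
the \emph{right leg} $R(a)$ is the span of the elements $\rho_a(\lambda,c)$.
\end{definition}

Applying $\lambda\ot\omega$ to $(c\ot1)\Delta(a)(1\ot b)$ gives
\begin{equation}\label{eq:pairing}
\lambda\big(c\,\ell_a(\omega,b)\big)=\omega\big(\rho_a(\lambda,c)\,b\big).
\end{equation}
Hence there is a bilinear pairing of $L(a)$ with $R(a)$ satisfying
$$
\langle y,\rho_a(\lambda,c)\rangle=\lambda(cy),\qquad
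\langle \ell_a(\omega,b),r\rangle=\omega(rb).
$$
It is non-degenerate because the multiplication is.

\begin{proposition}\label{prop:legs}
For $a,b,c\in A$ the following assertions hold.
\begin{enumerate}
\item The spaces $R(a)b$, $S(R(a))b$ and $cL(a)$ are finite-dimensional. They are
the smallest subspaces $U$, $U'$ and $U''$ of $A$ such that
$$
t_1(a\ot b)\in A\ot U,\quad t_1^{-1}(a\ot b)\in A\ot U',\quad
t_2(c\ot a)\in U''\ot A.
$$
\item If $a\neq0$ and $cL(a)=0$, then $c=0$.
\item If $y\in L(a)$, then $L(y)\subseteq L(a)$.
\item If $a\ne 0$, then $L(a)$ contains an element $h$ with $\eps(h)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functionals $\lambda(c\,-)$ separate the points of $A$, so their restrictions
span the dual of any finite-dimensional subspace. Thus the smallest $U$ with
$X\in A\ot U$ is spanned by the elements $(\lambda\ot\id)((c\ot1)X)$. For
$X=t_1(a\ot b)$ these are the elements $\rho_a(\lambda,c)b$. For
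$X=t_1^{-1}(a\ot b)$ they are the elements $S(\rho_a(\lambda,c))b$, by
\eqref{eq:inverse}. The claim about $t_2$ follows by symmetry. This proves (1),
and (2) follows since $t_2$ is injective.

If $y=\ell_a(\omega,b)$, then by \eqref{eq:fusion}
\begin{equation}\label{eq:legofleg}
t_1(y\ot x)=(\id\ot\id\ot\omega)\,
t_1^{23}\,t_1^{12}\,(t_1^{23})^{-1}(a\ot x\ot b),
\end{equation}
which lies in $L(a)\ot A$. This proves (3). Finally,
$\eps(\ell_a(\omega,b))=\omega(ab)$ by \eqref{eq:counit}, which gives (4).
\end{proof}

The next observation is well known.

\begin{lemma}\label{lem:units}
Let $B\subseteq A$ be a subalgebra and $X\subseteq A$ a subspace with
$BX\subseteq X$. If $x\in Bx$ for all $x\in X$, then every finite-dimensional
subspace of $X$ has a left local unit in $B$. This applies to $B=X=A$.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_n\in X$, choose $u\in B$ with $ux_1=x_1$. By induction there
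is $v\in B$ fixing $x_i-ux_i$ for all $i\geq2$. Then $u+v-vu$ fixes every $x_i$.
For the last claim take $h$ with $\eps(h)=1$. By \eqref{eq:antipode}, any
$x\in A$ lies in $S(A)R(h)x\subseteq Ax$.
\end{proof}

By symmetry the same holds for right local units.

\subsection{The other two fusion morphisms}

The familiar expressions for $t_3$ and $t_4$ in terms of the antipode remain
valid as identities in $M(A\ot A)$.

\begin{lemma}\label{lem:t3t4}
Let $a,c\in A$.
\begin{enumerate}
\item If $t_1(c\ot a)=\sum_j b_j\ot d_j$, then
$(1\ot c)\Delta(a)=\sum_j(S(b_j)\ot1)\Delta(d_j)$.
\item If $t_2(a\ot c)=\sum_j d_j\ot b_j$, then
$\Delta(a)(c\ot 1)=\sum_j\Delta(d_j)(1\ot S(b_j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:fusion} on $c\ot a\ot x$ and apply $m(S\ot\id)$ to the first
two factors. By \eqref{eq:antipode} and \eqref{eq:counit}, the left hand side
becomes $(1\ot c)\Delta(a)(1\ot x)$. The right hand side becomes
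$\sum_j(S(b_j)\ot1)\Delta(d_j)(1\ot x)$. Since $x$ is arbitrary, this proves
(1). Part (2) follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:finite}
If $a\neq0$ and $L(a)b$ is finite-dimensional, then $S(b)\in A$.
\end{lemma}

\begin{proof}
Choose $h\in L(a)$ with $\eps(h)=1$, and a left local unit $u\in A$ for $L(a)b$.
Put $X=t_2(u\ot h)(b\ot1)\in A\ot A$. Since $L(h)\subseteq L(a)$, for any
$x\in A$ we have
$$
t_1(h\ot x)(b\ot 1)=(u\ot1)\,t_1(h\ot x)(b\ot1)=X(1\ot x).
$$
Applying $m(S\ot\id)$ gives $S(b)x=\big(m(S\ot\id)X\big)x$. Hence
$S(b)=m(S\ot\id)X$, which belongs to $M(A)A\subseteq A$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For any multiplier Hopf algebra $A$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $S(A)\subseteq A$;
\item[(b)] $S(A)\cap A\neq0$;
\item[(c)] $t_3$ maps $A\ot A$ into $A\ot A$;
\item[(d)] $t_4$ maps $A\ot A$ into $A\ot A$;
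\item[(e)] $L(a)b$ is finite-dimensional for some $a,b$ with $a\neq0$ and
$S(b)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:t3t4} shows that (a) implies (d). If (d) holds, then $L(a)b$ is
finite-dimensional for all $a$ and $b$, since
$\ell_a(\omega,x)b=(\id\ot\omega(-\,x))t_4(b\ot a)$. So (d) implies (e), which
implies (b) by Lemma \ref{lem:finite}.

Suppose that $S(b)\in A$. By \eqref{eq:anticomult}, the element
$t_1(S(b)\ot S(c)x)$ lies in $S(R(b))\ot A$ for all $c,x\in A$. As $S(A)A=A$,
we conclude that
\begin{equation}\label{eq:legS}
L(S(b))\subseteq S(R(b)).
\end{equation}
By Proposition \ref{prop:legs}~(1), $L(S(b))y$ is then finite-dimensional for
every $y\in A$. If $S(b)\neq0$, Lemma \ref{lem:finite} gives $S(y)\in A$. Thus
(b) implies (a). The equivalence of (a) and (c) follows by symmetry.
\end{proof}

\begin{corollary}
If $A$ has a central element $z$ with $S(z)\neq0$, then $S(A)\subseteq A$.
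\end{corollary}

\begin{proof}
The space $L(a)z=zL(a)$ is finite-dimensional for every $a$.
\end{proof}

\section{Group-like idempotents}\label{sec:idempotents}

By Theorem \ref{thm:dichotomy}, we need to pass from the finiteness of $cL(a)$ to
that of $L(a)b$. For a group-like idempotent we do so by showing that its left
leg has enough central idempotents.

\subsection{Definition and examples}

\begin{definition}\label{def:grouplike}
A \emph{group-like idempotent} in a multiplier Hopf algebra $A$ is an element $e$
such that $\eps(e)=1$ and $t_1(e\ot e)=e\ot e=t_2(e\ot e)$.
\end{definition}

In other words, the map $k\to A$ determined by $e$ commutes with the structure
maps $t_1$, $t_2$ and $\eps$ of a multiplier bimonoid. The definition is
invariant under symmetry, and \eqref{eq:counit} gives $e^2=e$.

\begin{example}
The unit of a Hopf algebra is a group-like idempotent. So is any group-like
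projection in a multiplier Hopf $*$-algebra with positive integrals, by
\cite[Proposition 1.6]{LVD}. In particular, a compact open subgroup of a locally
compact group gives one in the algebra of polynomial functions, namely its
characteristic function. It also gives one in the convolution algebra, namely its
normalized Haar measure. The latter is central only if the subgroup is normal.
\end{example}

There are also examples which are neither unital nor regular:

\begin{example}\label{ex:restricted}
Let $f$ be a group-like idempotent in a Hopf algebra $H$. Imitating the
restricted product of locally compact groups, let $A$ be the union of the chain
$$
H\longrightarrow H^{\ot2}\longrightarrow H^{\ot 3}\longrightarrow\cdots,
\qquad x\longmapsto x\ot f.
$$
These embeddings commute with $t_1$, $t_2$ and $\eps$. Since each $H^{\ot n}$ is
a Hopf algebra, $A$ is a multiplier Hopf algebra. It contains the group-like
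idempotent $e=f\ot f\ot\cdots$, and it has no unit if $f\neq1$.

Suppose that the characteristic is not $2$. Take a Hopf algebra $H_0$ with
non-bijective antipode \cite{Tak}. Let $H$ be its free product with the group
algebra of a group $\{1,g\}$ of order two, and let $f=(1+g)/2$. Then $H_0$ is a
retract of $A$ through maps commuting with the antipodes. So $A$ is not regular.
The idempotent $e$ is not central.
\end{example}

\subsection{The two legs}

For the rest of this section $e$ is a group-like idempotent. We write
$$
N=L(e),\qquad R=R(e),\qquad \ell=\ell_e,\qquad \rho=\rho_e.
$$
Then $e=\ell(\eps,e)\in N$, and $eN=ke$ by Proposition \ref{prop:legs}~(1). For
the moment $S(R)$ is only a subspace of $M(A)$.

\begin{proposition}\label{prop:closure}
For $r\in R$ and $y\in N$,
\begin{equation}\label{eq:slide}
(1\ot r)\Delta(e)=(S(r)\ot1)\Delta(e),\qquad
\Delta(e)(y\ot1)=\Delta(e)(1\ot S(y)).
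\end{equation}
The spaces $N$ and $R$ are subalgebras, and
$$
S(R)N\subseteq N,\qquad NS(R)\subseteq N.
$$
Moreover, $a\in aN$ and $a\in Ra$ for all $a\in A$.
\end{proposition}

\begin{proof}
Evaluating \eqref{eq:coass} on $c\ot e\ot e$ gives
$(\id\ot t_1)(t_2(c\ot e)\ot e)=t_2(c\ot e)\ot e$. Hence $t_1(r\ot e)=r\ot e$ for
all $r\in R$. The first identity in \eqref{eq:slide} now follows from Lemma
\ref{lem:t3t4}~(1), and the second follows by symmetry. Multiplying both on the
right by $1\ot b$ and applying $\id\ot\omega$, we obtain
\begin{equation}\label{eq:actions}
S(r)\,\ell(\omega,b)=\ell(\omega(r\,-),b),\qquad
\ell(\omega,b)\,y=\ell(\omega,S(y)b).
\end{equation}
Thus $S(R)N\subseteq N$ and $NN\subseteq N$. By symmetry $RR\subseteq R$.

Since $S(r)y\in N$, two applications of the second identity in
\eqref{eq:actions} give
$$
\ell(\omega,b)\,S(r)\,y=\ell\big(\omega,S(y)S^2(r)b\big)
=\ell\big(\omega,S^2(r)b\big)\,y
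$$
for all $y\in N$. By Proposition \ref{prop:legs}~(2),
$\ell(\omega,b)S(r)=\ell(\omega,S^2(r)b)$. Hence $NS(R)\subseteq N$.

Finally, $a=m(\id\ot S)t_2(a\ot e)\in aNS(R)\subseteq aN$, and $a\in Ra$ by
symmetry.
\end{proof}

\begin{proposition}\label{prop:tau}
There is a linear functional $\tau$ on $N$ with $\tau(\ell(\omega,b))=\omega(b)$.
It satisfies
\begin{equation}\label{eq:tau}
\langle y,r\rangle=\tau(S(r)y)\qquad(y\in N,\ r\in R).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\sum_i\ell(\omega_i,b_i)=0$. By Proposition \ref{prop:closure} and
Lemma \ref{lem:units}, the elements $b_i$ have a common left local unit
$u\in R$. Pairing with $u$ gives $\sum_i\omega_i(b_i)=0$. So $\tau$ is well
defined, and \eqref{eq:tau} follows from \eqref{eq:actions}.
\end{proof}

In particular, $\langle S(r)y,r'\rangle=\langle y,rr'\rangle$ for $r,r'\in R$.
The following map will take the place of averaging over a group.

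\begin{proposition}\label{prop:delta}
Put $\delta(y)=t_1^{-1}(e\ot y)$ for $y\in N$. Then
\begin{enumerate}
\item $\delta(y)\in N\ot S(R)y$;
\item $m\delta(y)=y$;
\item $\delta(S(r)y)=(S(r)\ot1)\delta(y)$ for all $r\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:legs}~(1), $\delta(y)\in A\ot S(R)y$. Let
$x=(\id\ot\mu)\delta(y)$ for a functional $\mu$ on $A$; for (1) we must show that
$x\in N$. The subspace $S(R)y$ of $N$ is finite-dimensional and the pairing is
non-degenerate. So $\mu$ agrees on $S(R)y$ with $\langle-,r_0\rangle$ for some
$r_0\in R$. Write $y=\sum_i\ell(\omega_i,b_i)$. For $r=\rho(\lambda,c)$, the
identities \eqref{eq:inverse} and \eqref{eq:pairing} give
$$
\lambda(cx)=\mu(S(r)y)=\langle y,rr_0\rangle=\sum_i\omega_i(rr_0b_i)
=\lambda\Big(c\sum_i\ell(\omega_i,r_0b_i)\Big).
$$
As $\lambda$ and $c$ are arbitrary, $x=\sum_i\ell(\omega_i,r_0b_i)\in N$.

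Part (2) holds since $mt_1^{-1}=\eps\ot\id$. For (3), note that
\eqref{eq:inverse} now reads
$$
(\langle-,r'\rangle\ot\id)\,\delta(y)=S(r')y\qquad(r'\in R).
$$
Both sides of (3) lie in $N\ot N$, and $\langle-,r'\rangle\ot\id$ sends each of
them to $S(rr')y$. So they are equal.
\end{proof}

By (1) and (2), $y\in NS(R)y\subseteq Ny$ for all $y\in N$. Thus, by Lemma
\ref{lem:units} and Proposition \ref{prop:closure}, the algebra $N$ has both left
and right local units. If $u\in N$ and $uy=y$, then
\begin{equation}\label{eq:inner}
S(r)y=(S(r)u)\,y\qquad\text{with}\quad S(r)u\in N.
\end{equation}
Hence every left ideal of $N$ is stable under $S(R)$, and $S(R)$ acts on the
quotient of any two nested left ideals. We call a linear map between such
quotients \emph{equivariant} if it commutes with this action. We write $\Hom_R$
for the space of equivariant maps. By \eqref{eq:inner}, every $N$-linear map is
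equivariant.

\subsection{Semisimplicity}

\begin{lemma}\label{lem:split}
For any left ideal $J$ of $N$, the projection $N\to N/J$ has an equivariant
section.
\end{lemma}

\begin{proof}
Choose a linear projection $q:N\to N$ with kernel $J$, and put
$s=m(\id\ot q)\delta$. This map is equivariant by Proposition
\ref{prop:delta}~(3). It vanishes on $J$, since $\delta(J)\subseteq N\ot J$ by
Proposition \ref{prop:delta}~(1). By Proposition \ref{prop:delta}~(2),
$$
s(y)-y=m\big(\id\ot(q-\id)\big)\delta(y)\in NJ\subseteq J.
$$
So $s$ induces the required section.
\end{proof}

\begin{lemma}\label{lem:bound}
If $T$ is a finite-dimensional quotient of two nested left ideals of $N$, then
$\dim\Hom_R(T,N)\leq\dim T$.
\end{lemma}

\begin{proof}
We claim that $\phi\mapsto\tau\phi$ embeds $\Hom_R(T,N)$ in the dual of $T$. If
$\tau\phi=0$, then \eqref{eq:tau} gives
$\langle\phi(x),r\rangle=\tau\phi(S(r)x)=0$ for all $x\in T$ and $r\in R$. Hence
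$\phi=0$.
\end{proof}

\begin{proposition}\label{prop:semisimple}
Every finite-dimensional quotient algebra of $N$ is unital and semisimple.
\end{proposition}

\begin{proof}
Let $B$ be such a quotient. Local units of $N$ give a left and a right identity
of $B$, so $B$ is unital. Suppose that its radical $J$ is non-zero, and choose a
minimal left ideal $T\subseteq J$. The sequence
$$
0\longrightarrow\Hom_R(T,J)\longrightarrow\Hom_R(T,B)\longrightarrow
\Hom_R(T,B/J)\longrightarrow0
$$
is exact. Indeed, by Lemma \ref{lem:split} the composite $N\to B\to B/J$ has an
equivariant section, and therefore so does $B\to B/J$.

The first term contains the inclusion of $T$, so it is non-zero. The last term
contains $\Hom_B(T,B/J)$. If $T$ has dimension $n$ over its division algebra $D$
of endomorphisms, then by Wedderburn's theorem $T$ occurs $n$ times in the
semisimple algebra $B/J$. So $\Hom_B(T,B/J)$ has dimension $n\dim D=\dim T$. It
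follows that
$$
\dim\Hom_R(T,B)>\dim T.
$$
But $B$ embeds equivariantly in $N$ by Lemma \ref{lem:split}. This contradicts
Lemma \ref{lem:bound}.
\end{proof}

\begin{theorem}\label{thm:legs}
Let $e$ be a group-like idempotent in a multiplier Hopf algebra. Then each of its
legs is a direct sum of finite-dimensional simple separable algebras, one of
which is $ke$.
\end{theorem}

\begin{proof}
By symmetry it is enough to consider $N$. For $y\in N$, the right ideal $yN$ is
finite-dimensional and contains $y$. Its right annihilator $I$ in $N$ is a
two-sided ideal of finite codimension, and $yN$ is a unital module over $N/I$. By
Proposition \ref{prop:semisimple}, $yN$ is a sum of minimal right ideals. Thus
$N$ is a sum of finite-dimensional minimal right ideals, and so it is the direct
sum of its isotypic components $N_i$. These are two-sided ideals.

Let $W$ be a minimal right ideal in $N_i$. If $x\in N_i$ and $Wx=0$, then
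$N_ix=0$. Also $N_jx=0$ for $j\neq i$. Hence $Nx=0$, and so $x=0$. Thus $W$ is a
faithful simple $N_i$-module of finite dimension. Therefore $N_i$ is a
finite-dimensional simple algebra. Taking $W=eN=ke$ shows that the component
containing $e$ is $ke$.

For any field extension $k'$ of $k$, the element $e\ot1$ is a group-like
idempotent in the multiplier Hopf algebra $A\ot k'$ over $k'$, with left leg
$N\ot k'$. By what we have just proved, every $N_i\ot k'$ is semisimple. So every
$N_i$ is separable.
\end{proof}

\section{The antipode}\label{sec:antipode}

We now return to the whole of $A$. We keep the notation of the previous section,
and denote by $p_i$ the unit of the simple component $N_i$ of $N$.

\subsection{The range of the antipode}

\begin{theorem}\label{thm:main}
Let $A$ be a multiplier Hopf algebra over a field, and let $e$ be a group-like
idempotent in $A$ with legs $N$ and $R$.
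\begin{enumerate}
\item The antipode maps $A$ into $A$, and $t_3$ and $t_4$ map $A\ot A$ into
$A\ot A$.
\item $A=\bigoplus_{i,j}p_iAp_j$.
\item $S(e)=e$, and $S$ restricts to anti-isomorphisms $R\to N$ and $N\to R$.
\item The form $(x,y)\mapsto\tau(xy)$ on $N$ is non-degenerate, $\tau(e)=1$, and
$\tau$ is invariant in the sense that $(\tau\ot\id)t_1(y\ot b)=\tau(y)b$ for all
$y\in N$ and $b\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:legs}, the space $L(e)p_i=N_i$ is finite-dimensional. So
$S(p_i)\in A$ by Lemma \ref{lem:finite}. Any $a\in A$ lies in $aN$, so $a=ap$ for
some finite sum $p$ of the $p_i$. Then $S(a)=S(p)S(a)\in A$. The claim about
$t_3$ and $t_4$ follows from Theorem \ref{thm:dichotomy}.

(2) Since $A=AN$, it remains to show that $A=NA$. Let $c\in A$. By (1), the
element $X=(1\ot c)\Delta(e)$ lies in $A\ot A$. If $u$ is a right local unit for
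its second tensor factors, then $X=(1\ot c)t_1(e\ot u)\in N\ot A$. By
\eqref{eq:antipode}, for all $x\in A$ we have
$$
x\,\big(m(\id\ot S)X\big)=m(\id\ot S)\big((1\ot c)\,t_2(x\ot e)\big)=xS(c).
$$
Hence $S(c)=m(\id\ot S)X\in NA$, and so $A=S(A)A\subseteq NA$.

(4) If $y\in N_i$ is non-zero, then by \eqref{eq:tau} there is $r\in R$ with
$\tau((S(r)p_i)y)\neq0$. Here $S(r)p_i\in N_i$. So the form is non-degenerate on
each of the finite-dimensional algebras $N_i$, and hence on $N$. Next,
$\tau(e)=\tau(\ell(\eps,e))=1$. The definition of $\tau$ says that
$(\tau\ot\id)t_1(e\ot b)=b$ for all $b$. For $y=\ell(\omega,b)$, applying
$\tau\ot\id$ to \eqref{eq:legofleg} therefore gives
$(\tau\ot\id)t_1(y\ot x)=\omega(b)x=\tau(y)x$.

(3) By Theorem \ref{thm:legs}, $e$ commutes with $N$, so $e\ot1$ commutes with
$\Delta(e)$. By \eqref{eq:slide},
$$
t_1(e\ot S(e))=\Delta(e)(e\ot1)=t_2(e\ot e)=t_1(e\ot e).
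$$
Thus $S(e)=e$. For $r\in R$ we now know that $S(r)\in A$, so
$S(r)\in S(r)N\subseteq N$. The map $S:R\to N$ is injective by \eqref{eq:tau}.
To see that it is surjective, extend $\tau$ to a functional $\lambda$ on $A$.
Given $x\in N$, put $r=\rho(\lambda,x)$. Then
$\tau(S(r)y)=\langle y,r\rangle=\tau(xy)$ for all $y\in N$, so $S(r)=x$ by (4).
The map $S:N\to R$ is treated by symmetry.
\end{proof}

By \cite[Section 3.2]{BL}, a non-degenerate multiplier bimonoid extends to a
regular one as soon as there are endomorphisms $t_3$ and $t_4$ of $A\ot A$ with
\begin{align*}
t_3(a\ot c)(1\ot b)&=(1\ot c)\,t_1(a\ot b),\\
(c\ot1)\,t_4(b\ot a)&=t_2(c\ot a)(b\ot 1).
\end{align*}
Hence Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
A multiplier Hopf algebra with a group-like idempotent is a regular multiplier
bimonoid in the sense of \cite{BL}, whether or not its antipode is bijective.
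\end{corollary}

\subsection{Bijectivity of the antipode}

Example \ref{ex:restricted} shows that $S$ need not be bijective. Any failure,
however, is already visible on the subgroup.

\begin{theorem}\label{thm:regular}
Let $e$ be a group-like idempotent in a multiplier Hopf algebra $A$.
\begin{enumerate}
\item $S$ is injective if and only if its restriction to $eA$ is injective.
\item $S(A)=A$ if and only if $eA\subseteq S(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts only sufficiency needs proof. Let $a\in A$ and write
$t_2(e\ot a)=\sum_jd_j\ot b_j$ with $d_j\in eA$. By Lemma \ref{lem:t3t4}~(2),
\begin{equation}\label{eq:translate}
t_1(e\ot x)(a\ot 1)=\sum_jt_1(d_j\ot S(b_j)x)\qquad(x\in A).
\end{equation}

(1) If $S(a)=0$, then $\sum_jS(d_j)\ot S(b_j)=0$ by \eqref{eq:anticomult}. Since
$S$ is injective on $eA$, also $\sum_jd_j\ot S(b_j)=0$. So \eqref{eq:translate}
gives $Na=0$, and $a=0$ by Theorem \ref{thm:main}~(2).

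(2) By \eqref{eq:translate}, $Na\subseteq\sum_jL(d_j)$. Each $d_j$ lies in
$S(A)$, so $L(d_j)\subseteq S(A)$ by \eqref{eq:legS}. Hence
$A=NA\subseteq S(A)$. The reverse inclusion is Theorem \ref{thm:main}~(1).
\end{proof}

If $e$ is central, then $eA$ is a Hopf algebra with comultiplication
$a\mapsto\Delta(a)(e\ot e)$, and its antipode is the restriction of $S$.

\begin{corollary}
A multiplier Hopf algebra with a central group-like idempotent $e$ is regular if
and only if the Hopf algebra $eA$ has a bijective antipode.
\end{corollary}

\begin{remark}
It remains open whether $S(A)\subseteq A$ for every multiplier Hopf algebra. A
counterexample would have no group-like idempotent, its antipode would vanish on
its centre, and no non-zero element of $S(A)$ would lie in $A$. Moreover,
$\Delta(a)(b\ot1)$ would lie outside $A\ot A$ whenever $a$ and $S(b)$ are
non-zero.
\end{remark}

\end{document}
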